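\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cat}{\mathop{\rm cat}\nolimits}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\GG}{{\mathcal{G}}}
\newcommand{\MM}{{\mathcal{M}}}

\begin{document}

\title[Regular genus of projective spaces and sphere products]{The regular genus of real projective spaces and of products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study lower bounds for the regular genus of a closed PL-manifold of dimension $n\ge 3$. We prove that the genus is at least an explicit weighted sum of the minimal numbers of cells in each dimension. The estimate is sharp, and it determines the regular genus of real projective spaces and of products of two spheres in all dimensions: the genus of $\RP^n$ is $1+(n-3)2^{n-3}$, and that of $S^a\times S^{n-a}$ is $(n+1)\binom{n-2}{a-1}-\binom na$. Moreover, $\RP^n$ has the least regular genus among all $n$-manifolds of maximal Lusternik-Schnirelmann category, and the category of every manifold is at most logarithmic in its regular genus.
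\end{abstract}

\maketitle

\section{Introduction and results}

A \emph{crystallization} of a closed connected $n$-dimensional PL-manifold $M$ is a PL-decomposition $K$ of $M$ into simplices that has exactly $n+1$ vertices. Each closed simplex is embedded, but two simplices may share more than one face. Every such manifold has a crystallization (see \cite{FGG}). We label the vertices by \emph{colours} $0,\ldots,n$, and colour each edge of the dual graph of $K$ by the vertex missing from the corresponding $(n-1)$-face. Given a cyclic order $\varepsilon$ of the colours, attach a disc along every two-coloured cycle whose colours are consecutive in $\varepsilon$. The result is a closed surface $F_\varepsilon$, and we put
$$\rho_\varepsilon(K)=1-\tfrac12\chi(F_\varepsilon).$$
This is the genus of $F_\varepsilon$, or half of the genus if $F_\varepsilon$ is non-orientable. The \emph{regular genus} $\GG(M)$, introduced by Gagliardi \cite{Ga}, is the minimum of $\rho_\varepsilon(K)$ over all $K$ and $\varepsilon$. It extends to all dimensions the genus of surfaces and the Heegaard genus of 3-manifolds.

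What is the regular genus of the most familiar manifolds? Every explicit crystallization gives an upper bound, so the difficulty lies in the lower bounds. It is classical that $\GG(M)$ vanishes only for the sphere \cite{FG}, and that it is at least the rank of $\pi_1(M)$. Finer estimates were obtained in low dimensions, notably by Basak and Casali \cite{BC} in dimension 4, and by Casali and Gagliardi \cite{CG}, who proved that $\GG(S^2\times S^3)=8$. See \cite{AB} for recent computations in dimension 4. In arbitrary dimension, the standard crystallization of $\RP^n$ has genus $1+(n-3)2^{n-3}$, and Cristofori \cite{Cr} gave upper bounds for all products of two spheres. As far as we know, the exact values for these two families have remained open in dimensions above five, except for $S^1\times S^{n-1}$, whose genus is 1. In this paper we determine all of them.

The results are stated below. Section 2 contains the necessary facts about subcomplexes spanned by sets of vertices, Lusternik-Schnirelmann category and face numbers. The proofs are given in Section 3.

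We begin with the general estimate. Let $\mu_k(M)$ be the least number of $k$-cells in a finite $n$-dimensional CW-complex homotopy equivalent to $M$. It is at least the $k$-th Betti number over any field, and $\mu_1(M)$ is at least the rank of $\pi_1(M)$. For $1\le k\le n-1$ let
$$c(n,k)=(n+1)\binom{n-2}{k-1}-\binom nk .$$
Then $c(n,k)=c(n,n-k)$, and $c(n,k)>0$ because $\binom nk\le n\binom{n-2}{k-1}$.

\begin{theorem}
\label{thm:cells}
If $M$ is a closed connected PL-manifold of dimension $n\ge 3$, then
$$\GG(M)\ \ge\ \frac12\sum_{k=1}^{n-1}c(n,k)\,\mu_k(M).$$
\end{theorem}

For $n=4$ the coefficients are $1,4,1$, so the mod 2 Betti numbers satisfy $\GG(M)\ge\beta_1+2\beta_2$, which also follows from \cite{BC}. For $n=5$ the coefficients are $1,8,8,1$. The next theorem shows that none of the coefficients can be improved, in the sense that there are examples of equality involving each of them.

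\begin{theorem}
\label{thm:values}
For all $n\ge 3$ and $1\le a\le n-1$ we have
$$\GG(\RP^n)=1+(n-3)2^{n-3}\quad\text{and}\quad \GG(S^a\times S^{n-a})=(n+1)\binom{n-2}{a-1}-\binom na .$$
Moreover, the regular genus of any connected sum of these $n$-manifolds is the sum of the regular genera of the summands.
\end{theorem}

For example, $\GG(\RP^6)=25$, $\GG(S^2\times S^4)=13$ and $\GG(S^3\times S^3)=22$. The upper bound for sphere products comes from the crystallizations constructed by Murai \cite{Mu}.

Since Theorem \ref{thm:cells} counts cells and not only homology classes, it also applies to manifolds with very little homology. We use the normalized Lusternik-Schnirelmann category, so that $\cat(M)\le n$. Equality holds for all essential manifolds, in particular for aspherical manifolds and for spherical space forms other than the sphere. Avvakumov and Karasev \cite{AK} showed that a non-zero cup product of length $n$ forces at least $2^n$ facets, which is the number attained by $\RP^n$. We find that projective space is extremal for the regular genus as well.

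\begin{theorem}
\label{thm:essential}
Let $M$ be a closed connected PL-manifold of dimension $n\ge 4$ with $\cat(M)=n$. Then
$$\GG(M)\ge 1+(n-3)2^{n-3}.$$
If equality holds, then $\pi_1(M)\cong\ZZ_2$ and $M$ has the mod 2 cohomology ring of $\RP^n$.
\end{theorem}

Finally, we obtain an estimate that does not involve the dimension. By Theorem \ref{thm:values}, the coefficient of the logarithm is optimal.

\begin{theorem}
\label{thm:log}
If $M$ is a closed connected PL-manifold of dimension at least 4 and $\GG(M)>0$, then $\cat(M)\le 5+\log_2\GG(M)$.
\end{theorem}

\section{Preliminaries}

Throughout, $n\ge 3$, $K$ is a crystallization of $M$, and $V=\{0,\ldots,n\}$ is the set of colours, which we identify with the set of vertices of $K$.

\subsection{Subcomplexes spanned by colours}
For $S\subseteq V$, let $K_S$ be the subcomplex consisting of the faces whose colours all lie in $S$. Let $f_S$ be the number of faces whose set of colours is exactly $S$, with $f_\emptyset=1$. Following Stanley \cite{St}, we put
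$$h_S=\sum_{T\subseteq S}(-1)^{|S-T|}f_T,\qquad\text{so that}\qquad f_S=\sum_{T\subseteq S}h_T .$$
Note that $h_\emptyset=1$ and $h_{\{i\}}=0$ for every colour $i$.

The link $L$ of a vertex $c$ is a PL-sphere of dimension $n-1$, decomposed into simplices whose vertices are coloured by $V-\{c\}$. Its faces correspond to the faces of $K$ that properly contain $c$. We define its subcomplexes $L_S$ in the same way as for $K$.

The two lemmas of this subsection are forms of the well-known rank-selection theorem (see \cite{St,Bj}). We prove them by retracting the complement of a spanned subcomplex and by adding vertices one at a time, as is done for triangulations in \cite[Section 2.1]{P}.

\begin{lemma}
\label{lem:connected}
Let $X$ be either $K$ or the link of one of its vertices, and let $S$ be a non-empty set of colours of $X$. Then the pair $(X,X_S)$ is $(|S|-1)$-connected.
\end{lemma}
\begin{proof}
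Let $S'$ be the set of the remaining colours of $X$. Every point of $X$ has one barycentric coordinate for each colour. Shrinking the coordinates in $S'$ to zero and rescaling the others gives a deformation retraction of $X-X_{S'}$ onto $X_S$. Now $X$ is a PL-manifold, and $X_{S'}$ is either empty or a subpolyhedron of codimension $|S|$. The claim follows by general position.
\end{proof}

For $S\subset V$ and a colour $c\notin S$ we define
\begin{equation}
\label{eq:m}
m(S,c)=h_S+h_{S\cup\{c\}}=\sum_{T\subseteq S}(-1)^{|S-T|}f_{T\cup\{c\}} .
\end{equation}

\begin{lemma}
\label{lem:cells}
Let $c_0,\ldots,c_n$ be an ordering of $V$, and let $S_k=\{c_0,\ldots,c_{k-1}\}$. Then $M$ is homotopy equivalent to an $n$-dimensional CW-complex with exactly $m(S_k,c_k)$ cells of dimension $k$, for $k=0,\ldots,n$. In particular,
$$m(S,c)\ge\mu_{|S|}(M)\quad\text{whenever } c\notin S .$$
Moreover, $m(\emptyset,c)=m(V-\{c\},c)=1$.
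\end{lemma}
\begin{proof}
The complex $K_{S_1}$ is a point, and $m(\emptyset,c_0)=1$. Let $k\ge 1$, put $S=S_k$ and $c=c_k$, and let $L$ be the link of $c$. Sending each face that contains $c$ to the face opposite to $c$ defines a map $L_S\to K_S$, whose mapping cone is $K_{S\cup\{c\}}$.

Since $L$ is an $(n-1)$-sphere and $k\le n$, Lemma \ref{lem:connected} shows that the $(k-1)$-dimensional complex $L_S$ is $(k-2)$-connected. It is therefore homotopy equivalent to a wedge of $(k-1)$-spheres. Their number is $(-1)^{k-1}\widetilde\chi(L_S)$. This equals $m(S,c)$ by (\ref{eq:m}), because $L$ has $f_{T\cup\{c\}}$ faces with colour set $T$. Thus, up to homotopy equivalence, $K_{S\cup\{c\}}$ is obtained from $K_S$ by attaching $m(S,c)$ cells of dimension $k$, and the first claim follows by induction.

Every pair $(S,c)$ occurs for some ordering, which gives the inequality. Finally, for $k=n$ the complex $L_S=L$ is a single sphere.
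\end{proof}

\subsection{Lusternik-Schnirelmann category}
The \emph{category} $\cat(X)$ is the least $t$ such that $X$ can be covered by $t+1$ open sets, each of them contractible in $X$. It is a homotopy invariant, and we refer to \cite{CLOT} for its properties. Attaching a cone raises the category by at most one, which implies the following.

\begin{proposition}
\label{prop:cat}
If a connected CW-complex $X$ has cells in only $t$ positive dimensions, then $\cat(X)\le t$.
\end{proposition}

Let $\pi=\pi_1(X)$, and let $I$ be the augmentation ideal of $\ZZ[\pi]$. The extension $0\to I\to\ZZ[\pi]\to\ZZ\to 0$ determines a class in $H^1(\pi;I)$. Its pull-back $b\in H^1(X;I)$ is called the \emph{Berstein class}. We will need the theorem of Berstein and \v{S}varc (see \cite{CLOT,DR}).

\begin{theorem}
\label{thm:BS}
Let $X$ be a connected CW-complex of dimension $n\ge 3$. Then $\cat(X)=n$ if, and only if, $b^n\ne 0$ in $H^n(X;I^{\otimes n})$.
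\end{theorem}

In particular, the fundamental group of such a complex of category $n$ is neither trivial nor free.

\subsection{Genus and arcs of colours}
After relabelling we may assume that the cyclic order is $\varepsilon=(0,1,\ldots,n)$. We regard $V$ as the vertex set of a polygon and write $\rho=\rho_\varepsilon(K)$. A set $S\ne\emptyset,V$ is the union of a certain number $r(S)$ of maximal arcs of consecutive colours. We put
$$w(S)=r(S)-1,\qquad w(\emptyset)=w(V)=0 .$$
Observe that $w(S)=w(V-S)$.

\begin{lemma}
\label{lem:genus}
$\displaystyle 2\rho=1-h_V+\sum_{S\subseteq V}w(S)\,h_S$.
\end{lemma}
\begin{proof}
The vertices and edges of $F_\varepsilon$ correspond to the $n$-faces and $(n-1)$-faces of $K$. The link of an $(n-2)$-face is a circle, so the cycles coloured by $i$ and $i+1$ correspond to the faces with colour set $V-\{i,i+1\}$. Reading colours modulo $n+1$, we obtain
\begin{align*}
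\chi(F_\varepsilon)&=f_V-\sum_i f_{V-\{i\}}+\sum_i f_{V-\{i,i+1\}}\\
&=\sum_{S\subseteq V}h_S\,\Bigl(1-\#\{i: i\notin S\}+\#\{i: i,i+1\notin S\}\Bigr).
\end{align*}
The bracket equals 1 for $S=\emptyset$ and for $S=V$. For all other $S$ it equals $1-r(V-S)=-w(S)$. Since $h_\emptyset=1$ and $2\rho=2-\chi(F_\varepsilon)$, the formula follows.
\end{proof}

The numbers $h_S$ can be negative, so this formula does not yet give a lower bound. We will regroup its terms into the non-negative numbers $m(S,c)$.

For disjoint sets $P,Q\subseteq V$, let $[P,Q]$ denote the family of all $S$ with $P\subseteq S\subseteq V-Q$. The colours outside $P\cup Q$ are called \emph{free} for this family. For $3\le j\le n$ and $1\le i\le j-2$ we put
$$P_{ij}=\{i,j\},\qquad Q_{ij}=\{0,\ldots,i-1\}\cup\{j-1\}.$$

\begin{lemma}
\label{lem:cubes}
Every $S\subseteq V$ belongs to exactly $w(S)$ of the families $[P_{ij},Q_{ij}]$ and $[Q_{ij},P_{ij}]$.
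\end{lemma}
\begin{proof}
For $2\le j\le n$, let $w_j(S)$ be defined like $w$, but for the subset $S\cap\{0,\ldots,j\}$ of the polygon $(0,\ldots,j)$. Then $w_2(S)=0$ and $w_n(S)=w(S)$. The $j$-th polygon arises from the previous one by inserting the vertex $j$ between $j-1$ and $0$. The number of arcs can change only when $j$ is separated by $S$ from both of its neighbours. It follows that $w_j(S)-w_{j-1}(S)$ equals 1 in the following two cases, and is 0 otherwise:
\begin{itemize}
\item[(a)] $j\in S$, both $0$ and $j-1$ lie outside $S$, and some $i\in\{1,\ldots,j-2\}$ lies in $S$;
\item[(b)] condition (a) holds for $V-S$.
\end{itemize}
By considering the least such $i$, we see that (a) holds precisely when $S\in[P_{ij},Q_{ij}]$ for some $i$, and that this $i$ is unique. In the same way, (b) corresponds to the families $[Q_{ij},P_{ij}]$. Summing over $j$ completes the proof.
\end{proof}

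\section{Proofs}

All four theorems rest on the following exact formula for the genus.

\begin{proposition}
\label{prop:identity}
There is a list $\MM$ of pairs $(S,c)$ with $c\notin S$ and $1\le |S|\le n-1$, depending only on $n$ and possibly containing repetitions, such that
\begin{equation}
\label{eq:identity}
2\rho=\sum_{(S,c)\in\MM}m(S,c).
\end{equation}
Exactly $c(n,k)$ entries of $\MM$ have $|S|=k$, and the only entry with $|S|=1$ is $(\{n\},n-2)$.
\end{proposition}
\begin{proof}
The families $[P_{ij},Q_{ij}]$ and $[Q_{ij},P_{ij}]$ have $n-i-2$ free colours. Thus all of them have a free colour, except the two with $(i,j)=(n-2,n)$. These two consist of the single sets $P=\{n-2,n\}$ and $Q=V-P$, respectively.

For each family that has a free colour, choose one such colour $c$, and put on the list the pairs $(S,c)$ for all members $S$ of the family that do not contain $c$. Every member of the family then occurs exactly once, either as $S$ or as $S\cup\{c\}$. Complete the list with the two pairs
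$$(\{n\},n-2)\qquad\text{and}\qquad (Q,n-2).$$
They account for $P$ and $Q$, and for the two additional sets $\{n\}$ and $V-\{n\}$.

By Lemma \ref{lem:cubes}, each set $T\subseteq V$ occurs as $S$ or as $S\cup\{c\}$ exactly $w(T)$ times, except that $\{n\}$ and $V-\{n\}$ occur once more. Hence
$$\sum_{(S,c)\in\MM}m(S,c)=h_{\{n\}}+h_{V-\{n\}}+\sum_{T\subseteq V}w(T)\,h_T .$$
We have $h_{\{n\}}=0$, and $h_{V-\{n\}}=1-h_V$ by the last statement of Lemma \ref{lem:cells}. So (\ref{eq:identity}) follows from Lemma \ref{lem:genus}.

Let $a_k$ be the number of entries with $|S|=k$. The sets $\emptyset$ and $V$ never occur, so $a_0=a_n=0$. The only one-element set that occurs is $\{n\}$, and it occurs once, so $a_1=1$. Now let $2\le k\le n-1$. Since $r(T)$ is the number of colours $i$ with $i\in T$ and $i+1\notin T$, counting the occurrences of $k$-element sets gives
$$a_{k-1}+a_k=\sum_{|T|=k}w(T)=(n+1)\binom{n-1}{k-1}-\binom{n+1}{k}.$$
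By Pascal's rule the numbers $c(n,k)$ satisfy the same recurrence, and $c(n,1)=1$. Therefore $a_k=c(n,k)$ for $1\le k\le n-1$.
\end{proof}

We also record the length of the list:
\begin{equation}
\label{eq:total}
\sum_{k=1}^{n-1}c(n,k)=(n+1)2^{n-2}-(2^n-2)=2+(n-3)2^{n-2}.
\end{equation}

\begin{proof} ({\bf of Theorem \ref{thm:cells}})
Choose $K$ and $\varepsilon$ with $\rho=\GG(M)$. By Lemma \ref{lem:cells}, each term of (\ref{eq:identity}) with $|S|=k$ is at least $\mu_k(M)$. By Proposition \ref{prop:identity}, there are $c(n,k)$ such terms.
\end{proof}

\begin{proof} ({\bf of Theorem \ref{thm:values}})
Write $\beta_k=\dim H_k(M;\ZZ_2)$. For every crystallization of $M$ and every colour $c$, Lemma \ref{lem:cells} gives
\begin{equation}
\label{eq:facets}
f_V=\sum_{S\subseteq V-\{c\}}m(S,c)\ \ge\ \sum_{k=0}^n\binom nk\beta_k .
\end{equation}
(This bound for the number of facets is known, and follows from \cite{NS}.) Suppose that $K$ attains equality in (\ref{eq:facets}). Then $m(S,c)=\beta_{|S|}$ for all $S$ and all $c\notin S$, so Proposition \ref{prop:identity} yields $2\rho=\sum_k c(n,k)\beta_k$. Together with Theorem \ref{thm:cells}, this shows that
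\begin{equation}
\label{eq:sharp}
\GG(M)=\frac12\sum_{k=1}^{n-1}c(n,k)\,\beta_k .
\end{equation}
It remains to exhibit crystallizations that attain equality in (\ref{eq:facets}).

The quotient of the boundary of the $(n+1)$-dimensional cross-polytope by the antipodal map is a crystallization of $\RP^n$ with $2^n$ facets. Here $\beta_k=1$ for $0\le k\le n$, so equality holds. The value of $\GG(\RP^n)$ follows from (\ref{eq:sharp}) and (\ref{eq:total}).

Murai \cite{Mu} constructed, for every $1\le a\le n-1$, a crystallization of $S^a\times S^{n-a}$ with $2+2\binom na$ facets. This is again the right-hand side of (\ref{eq:facets}). Hence the regular genus is $\frac12\bigl(c(n,a)+c(n,n-a)\bigr)=c(n,a)$.

Finally, take crystallizations of two manifolds, remove the interior of one facet from each, and identify the two boundaries so that the colours match. The result is a crystallization of the connected sum. (Orientations play no role here, since each of our summands is non-orientable or has an orientation-reversing homeomorphism.) Under this operation each side of (\ref{eq:facets}) becomes the sum of its values for the two summands, minus 2. Thus equality in (\ref{eq:facets}) is preserved, and (\ref{eq:sharp}) holds for all connected sums of our manifolds. Its right-hand side is additive, which proves the last claim.
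\end{proof}

\begin{proof} ({\bf of Theorem \ref{thm:essential}})
By Proposition \ref{prop:cat}, an $n$-dimensional CW-complex of category $n$ has cells in every dimension from 1 to $n$. Therefore $\mu_k(M)\ge 1$ for all these $k$, and the inequality follows from Theorem \ref{thm:cells} and (\ref{eq:total}).

Assume that equality holds, and choose $K$ and $\varepsilon$ with $\rho=\GG(M)$. Then every term of (\ref{eq:identity}) equals 1. In particular $\mu_k(M)=1$ for $1\le k\le n-1$, and
$$1=m(\{n\},n-2)=f_{\{n-2,n\}}-1 .$$
A cyclic shift of the labels does not change $\rho$, so any two colours at distance two in the polygon are joined by exactly two edges. Since $n\ge 4$, we may apply this to the pairs $\{0,2\}$ and $\{2,4\}$.

By Lemma \ref{lem:connected} we have $\pi_1(M)\cong\pi_1(K_{\{0,2,4\}})$. Take a spanning tree of $K_{\{0,2,4\}}$ consisting of one edge from 0 to 2 and one edge from 2 to 4. Let $x$ and $y$ be the generators given by the other two edges of these types. Every edge from 0 to 4 lies in a facet of $K$, hence in a triangle of $K_{\{0,2,4\}}$. That triangle identifies the corresponding generator with one of the words $1,x,y,xy$.

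After eliminating these generators, we are left with a presentation on $x$ and $y$ in which each relation equates two of the four words. Up to conjugation and inversion, the non-trivial relators are therefore among
$$x,\quad y,\quad xy,\quad xy^{-1}.$$
Such a presentation defines a trivial or free group, unless its relators are exactly $xy$ and $xy^{-1}$, in which case it defines $\ZZ_2$. By Theorem \ref{thm:BS} we conclude that $\pi_1(M)\cong\ZZ_2$.

The augmentation ideal $I$ is now $\ZZ$ with the sign action, and the mod 2 reduction of the Berstein class $b$ is the non-zero class $u\in H^1(M;\ZZ_2)$. By Poincar\'e duality, $H^n(M;I^{\otimes n})$ is $\ZZ$ or $\ZZ_2$, and it maps onto $H^n(M;\ZZ_2)$. The class $b^n$ is non-zero by Theorem \ref{thm:BS}, and it is a torsion class because it comes from the cohomology of a finite group. Hence $H^n(M;I^{\otimes n})\cong\ZZ_2$ and $u^n\ne 0$. As the mod 2 Betti numbers of $M$ are at most 1, we obtain $H^*(M;\ZZ_2)\cong\ZZ_2[u]/(u^{n+1})$.
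\end{proof}

\begin{proof} ({\bf of Theorem \ref{thm:log}})
Choose $K$ and $\varepsilon$ with $\rho=\GG(M)$, and consider the family
$$\mathcal C=[P_{13},Q_{13}]=[\{1,3\},\{0,2\}].$$
Its free colours are $4,\ldots,n$. The entries of $\MM$ that come from $\mathcal C$ contribute $\sum_{S\in\mathcal C}h_S$ to (\ref{eq:identity}), and all other terms are non-negative. Thus $\sum_{S\in\mathcal C}h_S\le 2\rho$.

Order the colours by taking first $1,3$, then the free colours in a uniformly random order, and finally $0,2$. Let $m_k$ be the number of $k$-cells that Lemma \ref{lem:cells} gives for this ordering. For each free colour $c$ we have
$$\sum_{S\in\mathcal C}h_S=\sum_{S\in\mathcal C,\ c\notin S}m(S,c).$$
For $0\le l\le n-4$ there are $(n-3)\binom{n-4}{l}$ pairs $(S,c)$ with $S\in\mathcal C$, $|S|=l+2$ and $c\notin S$ free. Each of them is equally likely to be the pair $(S_{l+2},c_{l+2})$. Averaging the last identity over the $n-3$ free colours, we see that $\sum_{S\in\mathcal C}h_S$ is the expected value of $\sum_l\binom{n-4}{l}m_{l+2}$. Hence some ordering satisfies
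$$\sum_{l=0}^{n-4}\binom{n-4}{l}\,m_{l+2}\le 2\rho .$$

Let $t$ be the number of non-zero terms among $m_2,\ldots,m_{n-2}$. Proposition \ref{prop:cat} gives $\cat(M)\le t+3$. If $t=0$, the claim follows because $\rho\ge\frac12$. If $t\ge 1$, then $2\rho$ is at least the sum of the $t$ smallest binomial coefficients $\binom{n-4}{l}$. Since $t-1\le n-4$, this gives
$$2\rho\ \ge\ \sum_{q=0}^{t-1}\binom{n-4}{\lfloor q/2\rfloor}\ \ge\ \sum_{q=0}^{t-1}\binom{t-1}{\lfloor q/2\rfloor}=2^{t-1}.$$
Therefore $t\le 2+\log_2\rho$, and $\cat(M)\le 5+\log_2\GG(M)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} A. Agarwal, B. Basak, \emph{Regular genus of $\mathbb S^2\times\mathbb S^1\times\mathbb S^1$, $4$-torus, and small covers over $\Delta^2\times\Delta^2$}, arXiv:2506.01315.

\bibitem{AK} S. Avvakumov, R. Karasev, \emph{Tensor rank of the determinant and periodic triangulations of $\mathbb R^n$}, arXiv:2509.22333.

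\bibitem{BC} B. Basak, M. R. Casali, \emph{Lower bounds for regular genus and gem-complexity of PL 4-manifolds}, Forum Math. 29 (2017).

\bibitem{Bj} A. Bj\"orner, \emph{Topological methods}, in: Handbook of Combinatorics, Elsevier, 1995.

\bibitem{CG} M. R. Casali, C. Gagliardi, \emph{Classifying PL 5-manifolds up to regular genus seven}, Proc. Amer. Math. Soc. 120 (1994).

\bibitem{CLOT} O. Cornea, G. Lupton, J. Oprea, D. Tanr\'e, \emph{Lusternik-Schnirelmann Category}, Math. Surveys Monogr. 103, Amer. Math. Soc., 2003.

\bibitem{Cr} P. Cristofori, \emph{On the genus of $\mathbb S^m\times\mathbb S^n$}, J. Korean Math. Soc. 41 (2004).

\bibitem{DR} A. Dranishnikov, Y. Rudyak, \emph{On the Berstein-\v{S}varc theorem in dimension 2}, Math. Proc. Cambridge Philos. Soc. 146 (2009).

\bibitem{FG} M. Ferri, C. Gagliardi, \emph{The only genus zero $n$-manifold is $S^n$}, Proc. Amer. Math. Soc. 85 (1982).

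\bibitem{FGG} M. Ferri, C. Gagliardi, L. Grasselli, \emph{A graph-theoretical representation of PL-manifolds: a survey on crystallizations}, Aequationes Math. 31 (1986).

\bibitem{Ga} C. Gagliardi, \emph{Extending the concept of genus to dimension $n$}, Proc. Amer. Math. Soc. 81 (1981).

\bibitem{Mu} S. Murai, \emph{Face vectors of simplicial cell decompositions of manifolds}, Israel J. Math. 195 (2013).

\bibitem{NS} I. Novik, E. Swartz, \emph{Socles of Buchsbaum modules, complexes and posets}, Adv. Math. 222 (2009).

\bibitem{P} P. Pave\v{s}i\'c, \emph{Triangulations with few vertices of manifolds with non-free fundamental group}, arXiv:1801.05069.

\bibitem{St} R. Stanley, \emph{Balanced Cohen-Macaulay complexes}, Trans. Amer. Math. Soc. 249 (1979).

\end{thebibliography}

\end{document}
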